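\documentclass[prd,preprint,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath}
\newcommand{\ps}{p\hspace{-.45em}/\hspace{.1em}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cR}{{\cal R}}
\newcommand{\LL}{{\rm LL}}
\begin{document}
\title{Leading logarithms of the nucleon mass to all loop orders
in relativistic baryon chiral perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We derive an identity for the leading chiral logarithms of the nucleon mass
which holds at every loop order. The leading logarithms of the fourth power of
the mass equal those of the vacuum expectation value of a purely mesonic
operator, the ultraviolet divergence of a single closed nucleon loop.
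This is true for the most general effective Lagrangian and to all orders in the
inverse nucleon mass. As an application we extend the $M^4\ln M$ term of the
extended on-mass-shell scheme to all terms $M^{2n+2}\ln^nM$, where $M$ is the
pion mass, and thereby prove a conjecture of Bijnens and Vladimirov.
We also treat the relativistic corrections, other baryon multiplets, and the
terms $M^{2n+1}\ln^{n-1}M$, none of which is covered by that conjecture.
\end{abstract}
\maketitle

\section{Introduction}

Chiral perturbation theory (ChPT) goes back to Weinberg \cite{Weinberg} and to
Gasser and Leutwyler \cite{GL}. Among its characteristic predictions are
logarithms of the pion mass whose coefficients are fixed by a few couplings of
low order. Nucleon loops diagrams were analyzed systematically by Gasser,
Sainio, and \v{S}varc \cite{GSS}, who found that minimally subtracted
relativistic diagrams do not follow the naive chiral counting. The counting
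was restored in the heavy-baryon formulation \cite{JM,BKKM} and, with manifest
Lorentz invariance, in infrared regularization \cite{ET,BL}. Fuchs, Gegelia,
Japaridze, and Scherer \cite{FGJS} achieved the same by finite subtractions.
In their extended on-mass-shell (EOMS) scheme they calculated the nucleon mass
through fourth order. Apart from an analytic term proportional to $M^4$, the
result is
\begin{equation}
\label{oneloop}
m_N=m-4c_1M^2-\frac{3g^2M^3}{32\pi F^2}
+\frac{3(8c_1-K)}{32\pi^2F^2}M^4\ln\frac{M}{m},\qquad
K\equiv\frac{g^2}{m}+c_2+4c_3,
\end{equation}
in the notation of Sec.~\ref{lagrangian}.

Complete calculations have since reached two loops. McGovern and Birse
\cite{MB} obtained the fifth order in the heavy-baryon approach, and Schindler
{\em et al.} \cite{SDGS} the sixth order in infrared regularization. Two-loop
EOMS results are available for the mass \cite{CGE,CHJM,Liang} and for the sigma
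term \cite{Chen}.

At higher loop orders our knowledge concerns the leading logarithms, which
follow from one-loop divergences by means of the renormalization group
\cite{Weinberg,BC}. Since the theory is not renormalizable, each order requires
a new calculation with more external legs. The pion mass has been treated in
this way through six loops \cite{BCa,BKL}. For the nucleon, Bijnens and
Vladimirov \cite{BV,VB} calculated the terms $M^{2n+2}\ln^nM$ for $n\le4$,
which took nearly $10^4$ one-loop diagrams, and the terms $M^{2n+1}\ln^{n-1}M$
for $n\le5$. They observed that the first series contains only $c_1$ and $K$,
although individual diagrams involve high powers of $g$. Assuming this
cancellation they reached $n=5$, and they conjectured that the whole series is
determined by the leading logarithms of the pion mass. Both the cancellation
and the conjecture were left unproved \cite{VB,BKV}, and we know of no later
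proof.

Here we derive a more general statement, Eq.~(\ref{master}): the leading
logarithms of $m_N^4$ are those of the vacuum expectation value of a local
mesonic operator $Q$, which is obtained from a single nucleon loop.
The idea is to close the nucleon line of the self-energy and to interchange the
order in which the logarithmic divergences of the pion loop and of the nucleon
loop are extracted. The conjecture follows from the second-order part of $Q$.
The rest of $Q$ governs the terms with $n$ loops, $n$ logarithms, and higher
powers of $M$. A separate argument expresses the odd series through the
pion-nucleon coupling constant.

Section \ref{lagrangian} specifies the Lagrangian and the known results on
which we rely. In Sec.~\ref{method} we establish the interchange, first for
scalar integrals and then for arbitrary diagrams. Section \ref{mass} contains
the application to the nucleon mass and Sec.~\ref{conclusions} our conclusions.
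The renormalization group equation and the required integrals are derived in
two appendices.

\section{The effective Lagrangian}
\label{lagrangian}

We consider two flavors in the isospin limit, without external fields, and
write
\begin{displaymath}
U=u^2=e^{i\tau^a\phi^a},\quad u_\mu=iu^\dagger\partial_\mu Uu^\dagger,\quad
\Gamma_\mu=\tfrac12[u^\dagger,\partial_\mu u],\quad \chi_+=M^2(U+U^\dagger).
\end{displaymath}
With $D_\mu=\partial_\mu+\Gamma_\mu$, the first terms of the Lagrangian are
\cite{GL,GSS,Fettes}
\begin{align}
{\cal L}_2&=\frac{F^2}{4}\Tr(u_\mu u^\mu+\chi_+),\label{l2}\\
{\cal L}^{(1)}_{\pi N}&=\bar\Psi\Big(i\gamma^\mu D_\mu-m
+\frac g2\gamma^\mu\gamma_5u_\mu\Big)\Psi,\\
{\cal L}^{(2)}_{\pi N}&=c_1\Tr(\chi_+)\bar\Psi\Psi
-\frac{c_2}{4m^2}\Tr(u_\mu u_\nu)(\bar\Psi D^\mu D^\nu\Psi+\text{H.c.})
\nonumber\\
&\quad+\frac{c_3}{2}\Tr(u_\mu u^\mu)\bar\Psi\Psi
-\frac{c_4}{4}\bar\Psi\gamma^\mu\gamma^\nu[u_\mu,u_\nu]\Psi .
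\end{align}
The constants $F$, $m$, and $g$ are the chiral-limit values of the pion-decay
constant, the nucleon mass, and the axial-vector coupling, and $M$ is the
lowest-order pion mass. All higher-order terms are retained. As in
Ref.~\cite{Fettes}, a term of ${\cal L}^{(j)}_{\pi N}$ carries at least $j$
explicit powers of $M$ or of pion momenta, which count as ${\cal O}(q)$.

In condensed notation the action is
\begin{equation}
\label{action}
S=S_\pi[\phi]+\bar\Psi\,\cD[\phi]\,\Psi,\qquad \cD=\ps-m+V[\phi].
\end{equation}
To accommodate off-shell counterterms we admit in $S$ all higher-order vertices
which respect Lorentz invariance, parity, and isospin. They are formal power
series in $M^2$, in the pion momenta, and in $p^2-m^2={\cal O}(q)$, with
coefficients polynomial in the nucleon momentum $p$. We also keep the
field-independent term of the mesonic Lagrangian and call it $W$.

Two standard properties of dimensionally regularized perturbation theory will
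be used without proof.

(i) Expanding each integrand before integration, with all loop momenta counted
as ${\cal O}(q)$, defines what we call the {\em soft theory}. It is the
expanded form of infrared regularization and is equivalent to heavy-baryon ChPT
\cite{BKKM,ET,BL}. It is renormalized by local counterterms, closed nucleon
lines vanish in it, and its $n$-loop contribution to $m_N$ is at least of
${\cal O}(q^{2n+1})$.

(ii) The other regions of loop momenta \cite{GJT,BS} amount to $M$-independent
shifts of the couplings of the soft theory, which start at one-loop order. The
EOMS counterterms remove the shifts that violate the power counting
\cite{FGJS,SGS}.

Property (ii) serves only to carry our results over to the EOMS scheme.

Let $\mu$ be the renormalization scale (in Ref.~\cite{FGJS}, $\mu=m$) and
\begin{equation}
\ell=\ln\frac{\mu^2}{M^2},\qquad t=\frac{\ell}{16\pi^2},\qquad
L=\frac{M^2t}{F^2}.
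\end{equation}
For an observable $X$ we denote by $X_\LL$ the sum over $n$ of all terms with
$n$ loops and $n$ powers of $\ell$, whatever their power of $M$. The shifts in
(ii) add loops without adding logarithms, so $X_\LL$ is the same in the soft
theory and in the EOMS scheme. By the power counting, diagrams with more than
$n$ loops do not contribute at the orders $M^{2n+1}$ and $M^{2n+2}$. From now
on we work in the soft theory.

\section{Pion loops versus the closed nucleon loop}
\label{method}

We shall compare two operations. The first, $\sP$, extracts the logarithmic
divergence of a soft pion loop. The second, $\sR$, extracts that of a closed
relativistic nucleon loop. The nucleon loop is an auxiliary object and is not
added to the theory.

\subsection{Scalar integrals}

For a nucleon momentum $p$ and a pion momentum $k$ we set $p'=p+k$ and
\begin{equation}
x=p^2-m^2,\qquad y=p'^2-m^2,\qquad z=k^2 .
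\end{equation}
Consider a one-loop integrand $h$ with loop momentum $k$ and external nucleon
momentum $p$. To find its ultraviolet pole in the soft theory, one expands in
$M^2$ and in the external pion momenta and inserts
\begin{equation}
\label{softexp}
\frac1y=\sum_{j=0}^\infty\frac{(-1)^j(x+z)^j}{(2p\cdot k+i0^+)^{j+1}}.
\end{equation}
The pole is given by the angular average of the terms of degree $-4$ in $k$.
Let $\sE_p$ denote the average of all terms of even degree over the directions
of $k$, at fixed $p$. The minimally subtracted integral is then
\begin{equation}
\label{Pdef}
-i\int\frac{d^dk}{(2\pi)^d}\,h=\frac{\ln\mu^2}{16\pi^2}\,\sP_ph
+\text{terms independent of }\mu,\qquad
\sP_ph\equiv\Res_{z=0}\,z\,\sE_ph .
\end{equation}
For mesonic loops the subscript $p$ is omitted. On polynomials in $k$, $\sE_p$
is the ordinary average. In Appendix \ref{integrals} we show that
\begin{equation}
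\label{E}
\sE_p\,\frac{1}{(p+k)^2-m^2}=\frac{p^2-m^2+z}{2p^2z}.
\end{equation}
Higher powers of $1/y$ follow by differentiating with respect to $m^2$, and
factors $1/p^2$ are expanded about $p^2=m^2$. For example,
$\sP_p[y(z-M^2)]^{-1}=(p^2-m^2+M^2)/(2p^2)$, which reproduces the pole of the
infrared part of the self-energy integral \cite{BL,FGJS}.

As the pole of a dimensionally regularized integral, $\sP_p$ is invariant under
soft shifts of $k$. It also commutes with $\partial/\partial p^\mu$, because
the expansion (\ref{softexp}) and the average do. It is therefore immaterial
how the external pion momenta are routed, and whether they are included in $p$.

Next let $h$ be the integrand of a closed nucleon loop with loop momentum $p$.
We expand it in all pion momenta, including $k$, average over the directions of
$p$, and define
\begin{equation}
\label{Rdef}
\sR h\equiv\sR_ph\equiv\Res_{p^2=m^2}\,p^2\,\langle h\rangle_p .
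\end{equation}
Each term of $p^2\langle h\rangle_p$ is a polynomial in $p^2$ divided by a
power of $x$, so its residue equals the coefficient of $1/p^2$ at large $p^2$.
Thus $\sR h$ is the coefficient of the logarithmic divergence of the nucleon
loop. It vanishes on total derivatives and is invariant under shifts of $p$ by
pion momenta.

Suppose now that a pion line divides the nucleon loop into two arcs with
momenta $p$ and $p'$. Either arc may be regarded as the external line of a
self-energy diagram. We claim that, for any polynomial $T$ in the components of
$p$ and $k$ and any integers $a,b,c$,
\begin{equation}
\label{lemma}
\sP\,\sR\,h=\sR_p\sP_p\,h+\sR_{p'}\sP_{p'}\,h,\qquad
h=\frac{T(p,k)}{x^ay^bz^c}.
\end{equation}
In the last term $h$ is regarded as a function of $p'$ and $k$.

Each of the three operations is a linear functional which, after Wick rotation,
is invariant under simultaneous rotations of $p$ and $k$. We may therefore
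replace $T$ by its average over the rotation group. This is a polynomial in
$p^2$, $p\cdot k$, and $k^2$, hence in $x$, $y$, and $z$, so it suffices to
take $T=1$. Equation (\ref{lemma}) then follows, on multiplying by $z^{1-c}$
and taking the residue at $z=0$, from
\begin{equation}
\label{scalar}
\sR\frac{1}{x^ay^b}=\Res_{x=0}\frac{p^2}{x^a}\,\sE_p\frac1{y^b}
+\Res_{y=0}\frac{p'^2}{y^b}\,\sE_{p'}\frac1{x^a}.
\end{equation}
There are three cases.

If $b\le0$, then $y^{-b}$ is a polynomial and $\sE_p$ is the ordinary average
over the angle between $p$ and $k$. The first term on the right is then equal
to the left-hand side. The second vanishes, because $p'^2\,\sE_{p'}x^{-a}$ is a
polynomial in $p'^2$ by Eq.~(\ref{E}).

If $a\le0$, the same argument applies with $p$ and $p'$ interchanged, by the
shift invariance of $\sR$.

If $a,b\ge1$, we use the generating function
$[(p^2-m_1^2)(p'^2-m_2^2)]^{-1}$, whose Taylor coefficients in $m_1^2-m^2$ and
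$m_2^2-m^2$ are the functions $x^{-a}y^{-b}$. It behaves as $1/(p^2)^2$ at
large $p$, so the left-hand side equals 1. According to Eq.~(\ref{E}), the
right-hand side is
\begin{equation}
\frac{m_1^2-m_2^2+z}{2z}+\frac{m_2^2-m_1^2+z}{2z}=1 .
\end{equation}
This proves Eq.~(\ref{lemma}).

\subsection{Arbitrary diagrams}

Let $A,B$ label the isospin and space-time argument of the pion field. As
subscripts they denote functional derivatives, and $G^{AB}$ is the inverse of
$S_{\pi,AB}$. We write $\Sp$ for the functional trace, whose loop integration
is replaced by $\sP$ or $\sR$. The renormalization group
\cite{BC,BCa,BV} implies that $X_\LL$ is the {\em tree-level} value of $X$ for
a running action $S(t)$. This action starts from Eq.~(\ref{action}) at $t=0$
and obeys (see Appendix \ref{running})
\begin{align}
\partial_tS_\pi&=-\tfrac12\,\sP\,\Sp\ln(S_{\pi,AB}),\label{flowpi}\\
\partial_t\cD&=-\tfrac12\,\sP_p\,G^{AB}
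\big(\cD_{AB}-2\,\cD_A\cD^{-1}\cD_B\big).\label{flowN}
\end{align}
These equations have a unique solution as a power series in $t$.

Rather than solving the nonlinear equation (\ref{flowN}), we follow one
functional of its solution,
\begin{equation}
\label{Qdef}
\cR[\phi]\equiv\int Q\equiv\int m^4
-\frac12\,\sR\,\Sp\ln\Big(1+\frac{1}{\ps-m}V[\phi]\Big),
\end{equation}
where $\int$ denotes the space-time integral. Since $\sR$ yields polynomials in
the pion momenta, $Q$ is a local mesonic operator.

All expressions are formal series. The operations $\sR$ and $\sP$ raise the
chiral order of an integrand by at least one and four units, respectively.
Every insertion in a propagator either adds an external pion or raises the
chiral order. For a fixed number of external pions, a fixed power of $t$, and a
fixed chiral order, only finitely many terms therefore contribute, and we may
argue term by term.

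The shift invariance of $\sR$ makes the trace in Eq.~(\ref{Qdef}) cyclic, so
that $\delta\cR=-\frac12\sR\,\Sp(\cD^{-1}\delta\cD)$ for any variation. In
terms of the two-loop integrands
\begin{equation}
Y_1=G^{AB}\,\Sp(\cD^{-1}\cD_{AB}),\qquad
Y_2=G^{AB}\,\Sp(\cD^{-1}\cD_A\cD^{-1}\cD_B),
\end{equation}
we obtain, from Eq.~(\ref{flowN}) and by differentiating $\cR$ twice,
\begin{equation}
\label{twoorders}
\partial_t\cR=\tfrac14\,\sR_p\sP_p\,(Y_1-2Y_2),\qquad
-\tfrac12\,\sP\,G^{AB}\cR_{AB}=\tfrac14\,\sP\,\sR\,(Y_1-Y_2).
\end{equation}
Up to external pion momenta, the propagators in the first factor $\cD^{-1}$
carry $p$, those in the second carry $p'$, and those in $G$ carry $k$. After
expansion in the external momenta and in $M^2$, every term has the form
required in Eq.~(\ref{lemma}).

The integrand $Y_1$ has no pole in $y$, and hence
$\sP\sR\,Y_1=\sR_p\sP_pY_1$. The integrand $Y_2$ is unchanged by the
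interchange of its two arcs ($A\leftrightarrow B$, $p\leftrightarrow p'$,
$k\to-k$), because $G^{AB}$ is symmetric and the trace is cyclic. The two terms
in Eq.~(\ref{lemma}) are then equal, and $\sP\sR\,Y_2=2\,\sR_p\sP_pY_2$.
The two expressions in Eq.~(\ref{twoorders}) thus coincide:
\begin{equation}
\label{linear}
\partial_t\cR=-\tfrac12\,\sP\,G^{AB}\cR_{AB}.
\end{equation}
This is the linearization of Eq.~(\ref{flowpi}). In other words,
$S_\pi(t)+\eta\cR(t)$ solves the {\em mesonic} equation to first order in
$\eta$.

It remains to evaluate $Q$ at $\phi=0$, where
$\cD(t)=\ps\,f_1(p^2)-f_2(p^2)$. Since $p^2f_1^2-f_2^2=x+{\cal O}(q^2)$,
division of power series gives
\begin{equation}
\label{factor}
p^2f_1^2-f_2^2=(x-\delta)\,Z(x).
\end{equation}
Here $Z=1+{\cal O}(q)$ is a power series in $x$ and $M^2$, and $m^2+\delta$ is
the squared tree-level pole mass of $S(t)$, that is, $m_{N,\LL}^2$. The Dirac
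and isospin trace of the logarithm in Eq.~(\ref{Qdef}) equals
$4\ln(1-\delta/x)+4\ln Z$, and $\ln Z$ has no residue. Therefore
\begin{equation}
Q(t)\big|_{\phi=0}=m^4-2\Res_{x=0}\,(m^2+x)
\Big(-\frac\delta x-\frac{\delta^2}{2x^2}-\cdots\Big)
=(m^2+\delta)^2=m_{N,\LL}^4 .
\end{equation}

Let $W_\eta(t)$ be the constant term of the running mesonic Lagrangian whose
initial value is ${\cal L}_\pi+\eta Q(0)$. By Eq.~(\ref{linear}), its derivative
at $\eta=0$ is $Q(t)|_{\phi=0}$. On the other hand, $-W_\eta(t)$ is the
leading-logarithmic vacuum energy density of that mesonic theory. We arrive at
our main result,
\begin{equation}
\label{master}
m_{N,\LL}^4=\frac{\partial W_\eta(t)}{\partial\eta}\bigg|_{\eta=0}
=\langle0|Q|0\rangle_\LL .
\end{equation}
Here and below, $Q\equiv Q(0)$ is calculated from the original Lagrangian, and
the expectation value is taken in {\em mesonic} ChPT. No truncation in the
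number of loops, in $1/m$, or in the order of the Lagrangian has been made.

\section{Nucleon mass}
\label{mass}

\subsection{Even powers of the pion mass}

To ${\cal O}(q^2)$, the operator $Q$ requires one vertex from
${\cal L}^{(2)}_{\pi N}$ or two from ${\cal L}^{(1)}_{\pi N}$. The traces are
evaluated in Appendix \ref{integrals} and give
\begin{equation}
\label{Q2}
Q=m^4-4m^3\Big[c_1\Tr(\chi_+)+\frac K8\Tr(u_\mu u^\mu)\Big]+{\cal O}(q^4),
\end{equation}
with $K$ as in Eq.~(\ref{oneloop}). Odd orders are excluded by Lorentz
invariance. Equation (\ref{Q2}) explains the cancellation observed in
Ref.~\cite{BV}. At this order the nucleon loop has at most two axial vertices,
and the mesonic expectation value does not depend on $g$.

Each mesonic loop supplies a factor $M^2/F^2$, so the right-hand side of
Eq.~(\ref{master}) may be expanded in $M^2$ at fixed $L$. The ${\cal O}(q^4)$
part of $Q$ and the mesonic vertices beyond ${\cal L}_2$ first enter at order
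$M^4$. For the terms $M^2L^n$ we thus need only the two operators in
Eq.~(\ref{Q2}), which are those of ${\cal L}_2$ itself. Their expectation
values are derivatives of $W(t)$.

At $\phi=0$ the inverse pion propagator of $S_\pi(t)$ factorizes, as in
Eq.~(\ref{factor}), into $z-M^2_{\pi,\LL}$ and a power series whose logarithm is
annihilated by $\sP$. Equation (\ref{flowpi}) then gives
\begin{equation}
\label{Wflow}
\partial_tW=-\frac32\,\sP\ln\Big(1-\frac{M^2_{\pi,\LL}}{z}\Big)
=\frac34M_{\pi,\LL}^4 .
\end{equation}
This is the familiar logarithm of the one-loop vacuum energy \cite{CW},
evaluated with the running mass. We define the numbers $w_j$ by the leading
logarithms generated by ${\cal L}_2$,
\begin{equation}
M^4_{\pi,\LL}=M^4\sum_{j=0}^\infty w_jL^j .
\end{equation}
With $\Sigma=F^2M^2$, integration of Eq.~(\ref{Wflow}) yields
\begin{equation}
W=\Sigma\Big[1+\frac34\sum_{n=1}^\infty\frac{w_{n-1}}{n}L^n\Big],\qquad
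L=\frac{\Sigma\,t}{F^4}.
\end{equation}
The two terms of Eq.~(\ref{l2}) are proportional to $F^2$ and $\Sigma$.
Treating these and $t$ as independent variables, we find
\begin{align}
\langle\Tr(u_\mu u^\mu)\rangle_\LL&=4\frac{\partial W}{\partial F^2}
=-6M^2\sum_{n=1}^\infty w_{n-1}L^n,\label{uu}\\
\langle\Tr(\chi_+)\rangle_\LL&=4M^2\frac{\partial W}{\partial\Sigma}
=4M^2+3M^2\sum_{n=1}^\infty\frac{n+1}{n}\,w_{n-1}L^n .
\end{align}
Inserting these into Eq.~(\ref{master}) and taking the fourth root, we obtain
\begin{equation}
\label{even}
m_{N,\LL}=m-4c_1M^2+\frac34M^2\sum_{n=1}^\infty w_{n-1}
\Big(K-4\,\frac{n+1}{n}\,c_1\Big)L^n+O(M^4),
\end{equation}
where the remainder refers to fixed $L$. The $n$th term is the complete
contribution of the form $M^{2n+2}\ln^nM$ to the nucleon mass. The sum may also
be written as
\begin{equation}
\label{conjecture}
\frac34(K-4c_1)\frac{\ell\,M^4_{\pi,\LL}(\ell)}{(4\pi F)^2}
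-\frac{3c_1}{(4\pi F)^2}\int_0^\ell d\ell'\,M^4_{\pi,\LL}(\ell'),
\end{equation}
which is the expression conjectured by Bijnens and Vladimirov
\cite{BV,VB}.\footnote{In Eq.~(10) of Ref.~\cite{VB} the tree term is not
displayed, and the bare and physical nucleon masses appear interchanged. We
take the conjecture in the form which reproduces the table of coefficients
given there.}

The known logarithms of the pion mass are \cite{BKL}
\begin{equation}
\label{pionmass}
\frac{M^2_{\pi,\LL}}{M^2}=1-\frac L2+\frac{17}{8}L^2-\frac{103}{24}L^3
+\frac{24367}{1152}L^4-\frac{8821}{144}L^5
+\frac{1922964667}{6220800}L^6+\cdots,
\end{equation}
and squaring gives
\begin{equation}
(w_0,\ldots,w_6)=\Big(1,\,-1,\,\frac92,\,-\frac{257}{24},\,\frac{460}{9},\,
-\frac{186515}{1152},\,\frac{153149887}{194400}\Big).
\end{equation}
For $n=1$ and $\mu=m$, Eq.~(\ref{even}) reproduces the logarithm of
Eq.~(\ref{oneloop}). For $n=2,3,4$ the coefficients of $M^2L^n$ are
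\begin{displaymath}
-\frac34(K-6c_1),\qquad \frac{27}{8}\Big(K-\frac{16}{3}c_1\Big),\qquad
-\frac{257}{32}(K-5c_1),
\end{displaymath}
in agreement with the explicit calculation of Ref.~\cite{BV}. For $n=5,6,7$,
Eq.~(\ref{even}) establishes the values which in Refs.~\cite{BV,VB} rested on
assumptions. The leading logarithms of the sigma term
$M^2\partial m_N/\partial M^2$ follow on multiplying the $n$th term by $n+1$.

The derivation carries over to $N_f$ degenerate flavors and any irreducible
spin-$\frac12$ multiplet of dimension $d_B$. The factor $1/2$ in
Eq.~(\ref{Qdef}) is replaced by $1/d_B$, and Sec.~\ref{method} is otherwise
unchanged. Because the trace runs over the whole multiplet, $Q$ again has the
form (\ref{Q2}), with constants $\bar c_1$ and $\bar K$. Now
$W(0)=N_f\Sigma/2$, and the number of pions in Eq.~(\ref{Wflow}) becomes
$N_f^2-1$. Hence
\begin{equation}
\label{flavors}
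m_{B,\LL}=m-2N_f\bar c_1M^2+\frac{N_f^2-1}{4}M^2\sum_{n=1}^\infty
w_{n-1}^{(N_f)}\Big(\bar K-4\,\frac{n+1}{n}\,\bar c_1\Big)L^n+O(M^4),
\end{equation}
where the $w_j^{(N_f)}$ are defined by the SU($N_f$) meson mass, which was
calculated in Ref.~\cite{BKL2}.

\subsection{Relativistic corrections}

An EOMS-renormalized diagram contains an infinite series in $M/m$, of which
Eq.~(\ref{even}) describes only the first logarithmic term. Equation
(\ref{master}) governs the highest logarithm throughout this series. As an
example, consider the part of the mass which involves only the couplings of
${\cal L}_2$ and ${\cal L}_{\pi N}^{(1)}$.

The nucleon vertices then contain no negative powers of $m$, and by dimensional
analysis $Q$ terminates at ${\cal O}(q^4)$. The last term is independent of
$m$. It is therefore given by two massless chiral fermions coupled to the
connections $\Gamma^\pm_\mu=\Gamma_\mu\mp igu_\mu/2$. Up to a total derivative,
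each contributes $\frac16\Tr(\Gamma^\pm_{\mu\nu}\Gamma^{\pm\mu\nu})$ to the
density of $\sR\,\Sp\ln\cD$, which is half the vacuum-polarization divergence
of a Dirac fermion (see, e.g., Ref.~\cite{Ball}).

The curvatures $\Gamma^\pm_{\mu\nu}$ are quadratic in $g$, with highest term
$-g^2[u_\mu,u_\nu]/4$. They vanish for $g^2=1$, where the connections reduce to
$u^\dagger\partial_\mu u$ and $u\partial_\mu u^\dagger$. Thus
$\Gamma^\pm_{\mu\nu}=(1-g^2)[u_\mu,u_\nu]/4$, and Eqs.~(\ref{master}) and
(\ref{uu}) give
\begin{equation}
\label{minimal}
m^4_{N,\LL}=m^4+\frac{3g^2m^2\,\ell\,M^4_{\pi,\LL}}{(4\pi F)^2}
-\frac{(1-g^2)^2}{96}
\big\langle\Tr([u_\mu,u_\nu][u^\mu,u^\nu])\big\rangle_\LL .
\end{equation}
This relation holds for any number of loops and has no further corrections in
$M/m$.

The last expectation value starts at two loops, where it is a product of two
tadpoles. With $u_\mu=u_\mu^a\tau^a$, Eq.~(\ref{uu}) implies
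$\langle u^a_\mu u^b_\nu\rangle=-\delta^{ab}g_{\mu\nu}M^2L/4$ at one loop. The
trace equals $-8(\vec u_\mu\times\vec u_\nu)\cdot(\vec u^\mu\times\vec u^\nu)$,
and Wick's theorem gives $-8\cdot6\cdot(16-4)\,(M^2L/4)^2=-36M^4L^2$.
Taking the fourth root, we find
\begin{equation}
\label{twoloop}
m_{N,\LL}=m+\frac{3g^2M^2}{4m}L
+\Big[-\frac{3g^2M^2}{4m}+\frac{3(1-4g^2)(1+2g^2)M^4}{32m^3}\Big]L^2+O(L^3).
\end{equation}
The absence of higher powers of $M/m$ in the one-loop logarithm agrees with the
unexpanded self-energy of Ref.~\cite{FGJS}. Equation (\ref{twoloop}) shows that
the two-loop double logarithm terminates as well, at order $M^8$. It can serve
as a test of the unexpanded two-loop expressions of Refs.~\cite{Liang,Chen}.
We have not carried out that comparison.

\subsection{Odd powers of the pion mass}

Terms which are odd in $M$ at fixed $\ell$ are absent at tree level. Since the
counterterms depend only on $M^2$, the odd part of $m_N$ is scale independent
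by itself. According to Appendix \ref{running}, it contains at most $n-1$
logarithms at $n$ loops. These highest terms sum to the odd part of the
{\em one-loop} mass shift calculated with $S(t)$.

Let $m_N$, $M_\pi$, and $g_{\pi N}$ denote, for the moment, the tree-level
masses and on-shell pion-nucleon coupling of $S(t)$. We factorize both
propagators as in Eq.~(\ref{factor}). For $p^2=m_N^2$ the spin-averaged
integrand of the mass shift, including the tadpole diagram, then has the form
\begin{displaymath}
\frac{N(y,z)}{y\,(z-M_\pi^2)},\qquad y=(p+k)^2-m_N^2,
\end{displaymath}
where $N$ is a power series in $y$, $z$, and $M^2$. We decompose
\begin{displaymath}
N=N(0,M_\pi^2)+yN_1+(z-M_\pi^2)N_2 .
\end{displaymath}
The term $N_1$ leads to pion tadpoles, which are even in $M$. The term $N_2$
has no pion propagator and vanishes in the soft theory.

In $N(0,M_\pi^2)$ all lines at both vertices are on shell. Parity and isospin
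allow a single on-shell vertex, proportional to $g_{\pi N}\gamma_5\tau^a$. This
term can therefore be read off from the lowest-order self-energy \cite{FGJS} by
the replacement $gm/F\to g_{\pi N}$. It equals
$-3g_{\pi N}^2M_\pi^2I_{N\pi}/(2m_N)$, where $I_{N\pi}$ is the scalar integral
whose odd part is given in Eq.~(\ref{Iodd}). The terms with $n$ loops and $n-1$
logarithms thus sum to
\begin{equation}
\label{odd}
m_N^{\rm odd}=-\frac{3}{32\pi}\Bigg[\frac{g_{\pi N}^2M_\pi^3}{m_N^2}
\sqrt{1-\frac{M_\pi^2}{4m_N^2}}\,\Bigg]_\LL .
\end{equation}
In particular, all terms $M^{2n+1}\ln^{n-1}M$ are absorbed when the $M^3$ term
is expressed through the physical $g_{\pi N}/m_N$ and $M_\pi$. For $n=2$ this
was found by McGovern and Birse \cite{MB}.

Conversely, dividing the odd series of Ref.~\cite{BV} by $M^3_{\pi,\LL}$ yields
the leading logarithms of the pion-nucleon coupling. At lowest order in $M^2$
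for fixed $L$,
\begin{align}
\label{gpin}
\Big(\frac{g_{\pi N}^2}{m_N^2}\Big)_\LL=\frac{g^2}{F^2}\Big[&1+4g^2L
+\Big(12g^4-\frac{17}{6}g^2+\frac43\Big)L^2\nonumber\\
&+\Big(\frac{232}{9}g^6-\frac{1727}{90}g^4+\frac{961}{54}g^2
-\frac{257}{180}\Big)L^3+\cdots\Big].
\end{align}
This may be compared with the independent two-loop results for the
axial-vector coupling \cite{BGGM} and the decay constant \cite{BCa},
\begin{displaymath}
\frac{g_A}{g}=1+(1+2g^2)L+\Big[4g^4-\frac{7}{12}(1-g^2)\Big]L^2,\qquad
\frac{F_\pi}{F}=1+L-\frac54L^2 .
\end{displaymath}
Through $L^2$, Eq.~(\ref{gpin}) coincides with $(g_A/F_\pi)^2$. The
Goldberger-Treiman relation therefore has no leading-logarithmic correction
through two loops.

\section{Conclusions}
\label{conclusions}

We have shown that the logarithmic divergence of a closed nucleon loop evolves
under the chiral renormalization group like a mesonic operator, and that its
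field-independent part is the fourth power of the nucleon mass. The resulting
identity, Eq.~(\ref{master}), reduces all terms of $m_N$ with $n$ loops and $n$
logarithms to a problem without nucleons.

Its lowest order, Eq.~(\ref{even}), extends the one-loop logarithm of
Ref.~\cite{FGJS} to any number of loops. It proves the conjecture of Bijnens
and Vladimirov and raises the number of established coefficients from four to
seven. Going beyond the conjecture, we have obtained the corresponding formula
for other multiplets, Eq.~(\ref{flavors}), the relativistic corrections,
Eqs.~(\ref{minimal}) and (\ref{twoloop}), and an all-order relation for the odd
powers of the pion mass, Eq.~(\ref{odd}).

The results concern the highest logarithms of the perturbative series. They do
not fix the lower logarithms or the analytic terms, which need not be small at
the physical pion mass. The mesonic coefficients $w_j$ remain an input, and
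each further order for the pion mass gives one more order for the nucleon.

\appendix
\section{The running of the action}
\label{running}

For completeness we derive the form of the renormalization group argument
\cite{BC,BCa,BV} used in the text. We subtract all one-particle-irreducible
functions of the soft theory minimally. Field renormalizations are counted
among the vertices of $S$, whose coefficients we denote collectively by
$\lambda$. The lowest-order terms need no counterterms, since each loop raises
the chiral order. Scale independence of the bare action implies
\begin{equation}
\frac{d\lambda}{d\ln\mu^2}=-\sum_{j\ge1}\hbar^j\beta_j(\lambda),
\end{equation}
where $\hbar$ counts loops. At each chiral order the $\beta_j$ are polynomials
in $\lambda$ and $M^2$, and they do not contain $\ell$.

Let $X=\sum_{n\ge n_0}\hbar^nX_n(\ell,\lambda)$ be scale independent, with $M$
as its only soft scale. Then
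\begin{equation}
\frac{\partial X_n}{\partial\ell}=\sum_{j=1}^{n-n_0}
\beta_j\cdot\frac{\partial X_{n-j}}{\partial\lambda}.
\end{equation}
Hence $X_{n_0}$ does not depend on $\ell$, and by induction $X_{n_0+r}$ is a
polynomial in $\ell$ of degree at most $r$. Only $j=1$ contributes to its
highest term, which equals
$(\ell\,\beta_1\cdot\partial_\lambda)^rX_{n_0}/r!$. For $\hbar=1$ the sum over
$r$ is $X_{n_0}(\lambda(\ell))$, where $d\lambda/d\ell=\beta_1(\lambda)$. We
use this with $n_0=0$ for $X_\LL$ and with $n_0=1$ for the odd part of the mass.

Since $S+\hbar\Gamma_1$ is scale independent to first order in $\hbar$, the
function $\beta_1$ is the coefficient of $\ln\mu^2$ in the one-loop functional
$\Gamma_1$. Integrating first over the nucleon fluctuations, whose determinant
has no soft part, and then over the pion fluctuations gives
\begin{equation}
\Gamma_1=\frac i2\,\Sp\ln\Big[S_{\pi,AB}+\bar\Psi\big(\cD_{AB}
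-\cD_A\cD^{-1}\cD_B-\cD_B\cD^{-1}\cD_A\big)\Psi\Big].
\end{equation}
With Eq.~(\ref{Pdef}), the terms with no and with two nucleon fields yield
Eqs.~(\ref{flowpi}) and (\ref{flowN}). Vertices with more nucleon fields could
act back on these only through closed nucleon lines, which vanish. Only the
residues of simple one-loop poles enter, so the algebra may be done in four
dimensions.

\section{Angular averages and residues}
\label{integrals}

After Wick rotation, $p\cdot k=\sqrt{p^2z}\,\xi$, where the cosine $\xi$ has
the weight $(2/\pi)\sqrt{1-\xi^2}$. Then $y=2\sqrt{p^2z}\,(\xi+\omega)$ with
$\omega=(x+z)/(2\sqrt{p^2z})$, and
\begin{equation}
\frac2\pi\int_{-1}^1d\xi\,\frac{\sqrt{1-\xi^2}}{\xi+\omega\pm i0^+}
=2\omega\mp2i\sqrt{1-\omega^2}.
\end{equation}
Equation (\ref{softexp}) is the expansion in powers of $\omega$. Its terms of
even degree in $k$ are those with odd $j$, that is, the odd powers of $\omega$.
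They sum to $2\omega$ for either sign of the boundary condition. Division by
$2\sqrt{p^2z}$ gives Eq.~(\ref{E}).

For Eq.~(\ref{Q2}) we need the residues
\begin{equation}
\sR\frac1x=m^2,\qquad \sR\frac{p^\mu p^\nu}{x}=\frac{m^4}{4}g^{\mu\nu},\qquad
\sR\frac1{x^2}=1,\qquad \sR\frac{p^\mu p^\nu}{x^2}=\frac{m^2}{2}g^{\mu\nu}.
\end{equation}
Let $S_N=(\ps+m)/x$, and let $\tr$ denote the Dirac and isospin trace. The
first-order vertex $V_1=i\gamma^\mu\Gamma_\mu+g\gamma^\mu\gamma_5u_\mu/2$ and
the $c_4$ vertex are traceless in isospin, so a single insertion of either
vanishes. The rest of the second-order vertex is
\begin{displaymath}
V_2=c_1\Tr(\chi_+)+\frac{c_2}{2m^2}\,p^\mu p^\nu\Tr(u_\mu u_\nu)
+\frac{c_3}{2}\Tr(u_\mu u^\mu),
\end{displaymath}
and it gives
\begin{equation}
\label{first}
\sR\,\tr(S_NV_2)=8m^3c_1\Tr(\chi_+)+m^3(c_2+4c_3)\Tr(u_\mu u^\mu).
\end{equation}
With two vertices $V_1$, the pion momenta in the propagators may be neglected
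at this order. The mixed vector-axial trace vanishes. The Dirac traces for two
vector vertices (upper sign) and two axial vertices (lower sign) lead to
\begin{displaymath}
\sR\,\frac{4\,[2p^\mu p^\nu-g^{\mu\nu}(p^2\mp m^2)]}{x^2}
=4(-1\pm1)\,m^2g^{\mu\nu}.
\end{displaymath}
Therefore
\begin{equation}
\label{second}
-\tfrac12\,\sR\,\tr(S_NV_1S_NV_1)=g^2m^2\,\Tr(u_\mu u^\mu).
\end{equation}
Inserting Eqs.~(\ref{first}) and (\ref{second}) into Eq.~(\ref{Qdef}) gives
Eq.~(\ref{Q2}).

Finally, the minimally subtracted integral
$I_{N\pi}=i\int d^dk\,(2\pi)^{-d}\,[y(z-M^2)]^{-1}$ at $p^2=m^2$ and $\mu=m$ is
\cite{FGJS}
\begin{displaymath}
I_{N\pi}=\frac{1}{16\pi^2}\Bigg[-1+\frac{M^2}{m^2}\ln\frac Mm
+\frac{2M}{m}\sqrt{1-\frac{M^2}{4m^2}}\,\arccos\frac{M}{2m}\Bigg].
\end{displaymath}
It differs from its soft part by a power series in $M^2$ \cite{BL}. Since
$\arccos(M/2m)=\pi/2-\arcsin(M/2m)$, the odd part of both is
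\begin{equation}
\label{Iodd}
I_{N\pi}^{\rm odd}=\frac{M}{16\pi m}\sqrt{1-\frac{M^2}{4m^2}}\,.
\end{equation}

\end{document}
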